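\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{{\bf Maximal Gluonic Effects on $g-2$: A Sharp Holographic Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest hadronic leading order (HLO) contribution to the lepton $g-2$
that a five-dimensional gauge field can give for a fixed $\rho$ mass and gluon condensate.
We assume that the bulk kinetic function does not grow relative to the gluonic profile of
Kurachi, Matsuzaki and Yamawaki down to a depth $z_*$, and leave it arbitrary beyond $z_*$.
We prove that one explicit background, the gluonic profile ending on a brane kinetic term
at $z_*$, then maximizes the vacuum polarization at every space-like momentum. It also
maximizes the $\rho$ decay constant $F_\rho$. In particular, the gluonic enhancement holds
for every lepton and every positive condensate, and the known two-flavor value
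$505\times10^{-10}$ cannot be exceeded by adding any monotonic dilaton.
The extremal background is itself an improved model. With $z_*$ fixed by $F_\rho$ it gives
$a_\mu^{\rm HLO}|_{N_f=2}=(564\pm6)\times10^{-10}$, to be compared with the dispersive
benchmarks $(555\pm3)\times10^{-10}$ and $(558\pm4)\times10^{-10}$.
Unlike earlier holographic $g-2$ estimates tuned to $F_\rho$, it keeps the leading
logarithm, the absence of a $1/Q^2$ term and the gluon condensate term of the operator
product expansion. We also obtain the techni-HLO contribution in walking technicolor
in closed form.
\end{abstract}
\maketitle

\section{Introduction}

Holographic models of QCD~\cite{Maldacena,HW} reduce the vector current correlator to an
ordinary differential equation in the fifth coordinate $z$. One function of $z$ then
controls the operator product expansion (OPE), the vector resonances, and the hadronic
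leading order (HLO) contribution to the lepton $g-2$. This contribution was first computed
in the hard-wall model~\cite{Hong}. Kurachi, Matsuzaki and Yamawaki (KMY)~\cite{KMY}
included the bulk field dual to the gluon condensate~\cite{Haba}. They found numerically
that it raises $a_\mu^{\rm HLO}|_{N_f=2}$ from $476$ to $505$, in units of $10^{-10}$.

Later work showed that a gap remains. Leutgeb, Rebhan and Stadlbauer~\cite{LRS} argued that
a two-flavor model should be compared with the sum of the $2\pi$, $3\pi$ and $\pi^0\gamma$
channels, for which dispersive evaluations give $555\pm3$ and $558\pm4$ (see
Ref.~\cite{Shen}). They traced the deficit of the models to a small $\rho$ decay constant
$F_\rho$. Three remedies have been explored.
Rescaling the bulk gauge coupling reduces the hard-wall deficit to about
5\%~\cite{LRS,LMR}, but changes the coefficient of the leading logarithm.
Shen, Peng, Dai and Fang~\cite{Shen} found $276.4$, $404.0$ and $482.5$ in three soft-wall
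models, and $573.5$ after tuning the last one to $F_\rho$.
Chen, Giannuzzi and Nicotri~\cite{Chen} fitted a seven-parameter kinetic function and found
$705.1$ for three degenerate flavors, which corresponds to $588$ for two.
The last two remedies introduce a $1/Q^2$ term, which the OPE of massless QCD does not have.
All these results concern particular backgrounds. They do not tell us which values are
possible, or which feature of a background is needed to reach a given value.

In this paper we solve the corresponding extremal problem. We fix $M_\rho$ and the gluon
condensate, and require that the kinetic function not grow relative to the gluonic profile
for $z<z_*$. No assumption is made about its shape for $z>z_*$. We prove that the vacuum
polarization is largest, at all space-like momenta at once, when the gluonic profile ends
at $z_*$ on a brane kinetic term. The KMY model is the member of this family whose brane
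term vanishes. Thus $505$ is the maximum over an infinite-dimensional class of models, and
the non-monotonic profiles of Refs.~\cite{Shen,Chen} were unavoidable.

We then use the extremal background as a model of the vector channel. Its OPE is that of
the KMY model to all orders in $1/Q^2$. Fixing its one new parameter by
$F_\rho^{1/2}=348\pm1$~MeV gives
$a_\mu^{\rm HLO}|_{N_f=2}=(564\pm6)\times10^{-10}$, which is closer to the dispersive
benchmarks than any of the values above.

Several ingredients are known. Brane kinetic terms are familiar from warped
models~\cite{brane}. Comparing two eigenvalue problems at equal lowest eigenvalue is an idea
from the theory of reverse H\"older inequalities~\cite{Chiti}, and the slope of the vacuum
polarization is a weighted version of the torsional rigidity studied in spectral
geometry~\cite{BBP}. Bounds on $g-2$ from spectral positivity go back to
Refs.~\cite{BdR,ABGP}. To our knowledge, the extremal property proved here is new.

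Section~\ref{sec:model} sets up the general background and proves the bound.
Section~\ref{sec:QCD} evaluates it for QCD, and Section~\ref{sec:WTC} for walking
technicolor (WTC). Section~\ref{sec:concl} discusses the results and their limitations.

\section{Holographic backgrounds and formulas}
\label{sec:model}

\subsection{The vacuum polarization}

In conformal coordinates the quadratic action of the bulk vector field is
\begin{equation}
S_V=-\frac{1}{4g_5^2}\int d^4x\left[\int_0^{z_m}dz\,w(z)\,V^a_{MN}V^{aMN}
+b\,V^a_{\mu\nu}V^{a\mu\nu}\Big|_{z_m}\right],
\qquad g_5^2=\frac{12\pi^2}{N_c},
\label{action}
\end{equation}
with indices contracted by the flat metric. The kinetic function $w$ contains the warp
factor and any dilaton. We take $zw(z)$ to be positive, continuous and piecewise $C^1$ on
$[0,z_m]$, and equal to $1$ at $z=0$. The brane coefficient satisfies $b\ge0$.
Soft walls have $z_m=\infty$, $b=0$ and $\int^\infty w\,dz<\infty$. We treat them by a limit
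below, and until then $z_m$ is finite.

The gluonic profile of Refs.~\cite{Haba,KMY} and its matching to the OPE are
\begin{equation}
\omega(z)=\frac{D^2}{z},\qquad D=1+cz^4,\qquad
\Big\langle\frac{\alpha_s}{\pi}G_{\mu\nu}^2\Big\rangle=\frac{32N_c}{3\pi^2}\,c ,
\label{omega}
\end{equation}
with $c\ge0$. The KMY model has $w=\omega$ and $b=0$. Its gluonic parameter is $G=cz_m^4$.

It is convenient to introduce a measure and a notation for tail integrals:
\begin{equation}
d\mu=w\,dz+b\,\delta(z-z_m)\,dz,\qquad \bar f(z)=\int_{[z,z_m]}f\,d\mu .
\end{equation}
With $s=Q^2$, the vector profile obeys $(wV')'=swV$, $V(0)=1$ and $wV'=-sbV$ at $z_m$.
Write $V=1-su$. Then
\begin{equation}
wu'=\bar V,\qquad u(0)=0 .
\label{ueq}
\end{equation}
The correlator is $\Pi_V=g_5^{-2}wV'|_{z\to0}=-g_5^{-2}s\bar V|_{z\to0}$.
Subtracting $\Pi_V/s$ at $s=0$ gives the renormalized electromagnetic correlator
\begin{equation}
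\Pi^R_{\rm em}(s)=\frac{\cal N}{g_5^2}\,s\,p(s),\qquad p(s)=\int u\,d\mu,\qquad
{\cal N}=2\sum_fq_f^2 .
\label{Pi}
\end{equation}
The HLO contribution for a lepton of mass $m_\ell$ is~\cite{LPR}
\begin{equation}
a_\ell^{\rm HLO}=\frac{4\alpha^2{\cal N}m_\ell^2}{g_5^2}\int_0^1dx\,x^2\,
p\!\left(\frac{x^2m_\ell^2}{1-x}\right).
\label{al}
\end{equation}
An inequality for $p(s)$ at all $s\ge0$ therefore holds for the $g-2$ of every lepton.

The lightest mass $M_1$ and, for $s>-M_1^2$, the function $p$ are given by
\begin{equation}
M_1^2=\inf_{f(0)=0}\frac{\int wf'^2dz}{\int f^2d\mu},\qquad
p(s)=\sup_{f(0)=0}\left[\int(2f-sf^2)\,d\mu-\int wf'^2dz\right].
\label{var}
\end{equation}
The second functional is concave and its Euler equation is Eq.~(\ref{ueq}), so the
maximizer is $u$. These formulas also define $M_1$ and $p$ for a soft wall.
Expanding $u$ in the normal modes $\psi_n$ gives
\begin{equation}
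p(s)=\sum_n\frac{r_n}{s+M_n^2},\qquad
r_n=\frac{(\int\psi_n\,d\mu)^2}{\int\psi_n^2\,d\mu}=\frac{g_5^2F_n^2}{M_n^4}.
\label{spec}
\end{equation}
The ground state $\psi\equiv\psi_1$ is positive and obeys $w\psi'=M_1^2\bar\psi$,
so it is strictly increasing.

\subsection{The extremal background and the bound}

Fix $M=M_\rho$ and $c$. Let $\psi_*$ be the solution of
$(\omega\psi_*')'=-M^2\omega\psi_*$ that behaves as $z^2$ at the origin, and let $z_c$ be
the first zero of $\psi_*'$. For $0<z_*\le z_c$ we define the {\it extremal background} by
\begin{equation}
w=\omega,\qquad z_m=z_*,\qquad
b=b_*\equiv\frac{\omega\psi_*'}{M^2\psi_*}\bigg|_{z_*}\ge0 .
\label{ext}
\end{equation}
Since $\psi_*$ has no node, it is the ground state of this background, with mass $M$.
For $z_*=z_c$ we have $b_*=0$, which is the KMY model. A star will mark all quantities of
the background (\ref{ext}).

Our main result is the following.
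{\it Consider any background with $M_1\ge M$ and $z_*\le z_m\le\infty$, such that $w/\omega$ is
non-increasing on $(0,z_*)$. Then}
\begin{equation}
p(s)\le p_*(s)\qquad\mbox{\it for all }s>-M^2 .
\label{main}
\end{equation}
{\it Consequently}
\begin{equation}
a_\ell^{\rm HLO}\le a_{\ell*}^{\rm HLO}\quad\mbox{\it for every lepton mass},
\qquad F_\rho\le F_{\rho*}\quad\mbox{\it if }M_1=M .
\label{main2}
\end{equation}
The bounds are sharp, because the background (\ref{ext}) satisfies the hypotheses.
Equation~(\ref{main2}) follows from Eq.~(\ref{al}) and from the limit $s\downarrow-M^2$
of Eq.~(\ref{spec}). We prove Eq.~(\ref{main}) in three steps.

\medskip
{\it Step 1: monotonic ratios.}
Take any background with finite $z_m$, and $s>-M_1^2$. First, $V>0$. Indeed, if $V(z_0)=0$
with $z_0<z_m$, the trial function $V\theta(z-z_0)$ has Rayleigh quotient $-s<M_1^2$, which is
impossible. If $V(z_m)=0$, then also $V'(z_m)=0$ and $V$ vanishes identically.
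By Eq.~(\ref{ueq}), $u$ is therefore positive and increasing.

The equations of motion and the boundary conditions give
\begin{eqnarray}
w(V'\psi-V\psi')(z)&=&-(s+M_1^2)\int_{[z,z_m]}V\psi\,d\mu ,\label{W1}\\
w(u'\psi-u\psi')(z)&=&\int_{(0,z)}\left[(s+M_1^2)u-1\right]\psi\,d\mu .\label{W2}
\end{eqnarray}
The right side of Eq.~(\ref{W1}) is non-positive. The integral in Eq.~(\ref{W2}) vanishes
when extended over all of $(0,z_m]$, by the boundary conditions at $z_m$. Its square
bracket is increasing, so it changes sign once, from negative to positive. The right side
of Eq.~(\ref{W2}) is thus also non-positive.
Hence $V/\psi$ and $u/\psi$ are non-increasing.

The ratios $\bar V/\bar\psi$ and $\bar u/\bar\psi$ are the averages of these two functions
over $[z,z_m]$ with weight $\psi\,d\mu$. It follows that
\begin{equation}
\frac{u}{\psi},\ \ \frac{\bar u}{\bar\psi},\ \ \frac{\bar V}{\bar\psi}
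\ \ \mbox{are positive and non-increasing},\qquad
\frac{\bar u}{\bar\psi}\le\frac u\psi,\qquad \frac{\bar V}{\bar\psi}\le\frac V\psi .
\label{mono}
\end{equation}

\medskip
{\it Step 2: equal masses.}
Let $z_m$ be finite and $M_1=M$. The function $k=\omega/w$ obeys $k(0)=1$ and $k'\ge0$ on
$(0,z_*)$. On this interval define
\begin{equation}
A=\bar u+\bar Vu_*,\qquad A_*=\bar u_*+\bar V_*u,\qquad
B=\bar\psi\,\psi_*,\qquad B_*=\bar\psi_*\psi ,
\end{equation}
where bars on starred functions refer to $d\mu_*$. Differentiation gives
\begin{equation}
\frac{A'}{w}=\frac{A_*'}{\omega}=u'u_*'+suu_*-u-u_*,\qquad
\frac{B'}{w}=\frac{B_*'}{\omega}=\frac{\psi'\psi_*'}{M^2}-\psi\psi_* ,
\end{equation}
so that $A_*'=kA'$ and $B_*'=kB'$. Near the origin $u=O(z^2\ln z)$, $\bar V=O(\ln z)$ and
$\psi=O(z^2)$. Therefore $A\to p$, $A_*\to p_*$ and $B,B_*\to0$ there. Integrating by parts,
\begin{eqnarray}
p_*-p&=&\int_0^{z_*}k'A\,dz+\left[A_*-kA\right]_{z_*},\label{idA}\\
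0&=&\int_0^{z_*}k'B\,dz+\left[B_*-kB\right]_{z_*}.\label{idB}
\end{eqnarray}
Now consider the ratio
\begin{equation}
R\equiv\frac AB=\frac{\bar u}{\bar\psi}\,\frac1{\psi_*}
+\frac{\bar V}{\bar\psi}\,\frac{u_*}{\psi_*}.
\end{equation}
It is strictly decreasing, by Eq.~(\ref{mono}) applied to both backgrounds and because
$\psi_*$ increases strictly. (If $\bar\psi(z_*)=0$, ratios at $z_*$ are understood as limits.)
On the brane we have $B_*=b_*\psi_*\psi$ and $A_*=b_*(u_*+V_*u)=b_*(u+Vu_*)$.
Subtracting $R(z_*)$ times Eq.~(\ref{idB}) from Eq.~(\ref{idA}), we obtain
\begin{equation}
p_*-p=\int_0^{z_*}k'B\,\big[R(z)-R(z_*)\big]\,dz
+b_*\psi\left[\left(\frac u\psi-\frac{\bar u}{\bar\psi}\right)
+u_*\left(\frac V\psi-\frac{\bar V}{\bar\psi}\right)\right]\bigg|_{z_*}.
\label{deficit}
\end{equation}
Every term on the right is non-negative, which proves Eq.~(\ref{main}) in this case.

\medskip
{\it Step 3: larger masses and soft walls.}
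Suppose that $z_m$ is finite and $M_1>M$. As $b$ grows, $M_1$ decreases continuously to zero,
so we can increase $b$ until $M_1=M$. This does not lower $p$, as one sees by inserting the
original $u$ in Eq.~(\ref{var}) and using $2u-su^2=u(1+V)>0$. Step 2 then applies.

If $z_m=\infty$, cut the background off at a finite $Z>z_*$, with $b=0$. A trial function on
$(0,Z)$ can be continued as a constant beyond $Z$. This keeps the numerator of its Rayleigh
quotient and does not decrease the denominator, so the truncated background has lightest
mass at least $M$. For any trial function on $(0,\infty)$, the second functional in
Eq.~(\ref{var}), restricted to $(0,Z)$, is therefore at most $p_*(s)$.
Letting $Z\to\infty$ completes the proof.

\medskip
We add two remarks.
First, suppose that $b=0$, $M_1=M$ and $w/\omega$ is non-increasing everywhere. Then
$z_m\ge z_c$ holds automatically. Otherwise Eq.~(\ref{idB}) with $z_*=z_m<z_c$ would read
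$0=\int k'B\,dz+b_*\psi_*\psi$, whose right side is positive. Applying this to the plain
hard wall, $w=1/z$, shows that $z_c$ exists and that $Mz_c\le j_{0,1}$. Here $j_{\nu,1}$ is
the first zero of the Bessel function $J_\nu$.

Second, all extremal backgrounds with the same $c$ have the same OPE. Two of them coincide
up to the smaller wall position $z_*$, so their Wronskian $\omega(V_1'V_2-V_1V_2')$ is
constant there. At the origin it equals the difference of the two $g_5^2\Pi_V$. At $z_*$ it
is exponentially small as $Q\to\infty$, because the profiles are.

\subsection{Evaluation of the bound}

Set $y=M^2z^2/4$ and $g=16c/M^4$, so that $D=1+gy^2$. Write $\psi_*=2\sum_{n\ge1}f_ny^n$
with $f_1=1$. The mode equation becomes
\begin{equation}
n(n+1)f_{n+1}=-f_n-g(n-1)(n+2)f_{n-1}-gf_{n-2},
\label{rec}
\end{equation}
and the series converges for $|y|<g^{-1/2}$. In terms of
$\varphi(y)\equiv\bar\psi_*=D^2\sum_nnf_ny^{n-1}$, which has $\varphi(0)=1$, we find
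\begin{equation}
b_*=-\frac{D^2\varphi}{2y\,d\varphi/dy}\bigg|_{y_*},\qquad
\frac1{r_{1*}}=2\int_0^{y_*}\frac{\varphi^2}{D^2}\,dy .
\label{br}
\end{equation}
The second formula uses $M^2\int\psi_*^2\,d\mu_*=\int\omega\psi_*'^2dz$.

The slope of the vacuum polarization has a closed form. At $s=0$, Eq.~(\ref{ueq}) reads
$\omega u_*'=X$ with $X(z)=\int_{[z,z_*]}d\mu_*$. Hence $p_*(0)=\int X^2dz/\omega$.
With $v=z^2/z_*^2$, $G=cz_*^4$ and $D=1+Gv^2$,
\begin{equation}
X=-\frac12\ln v+\beta-\frac{D^2+2D}{8},\qquad \beta=b_*+\frac{(1+G)(3+G)}8 .
\end{equation}
Define $\tau_0=1/(1+G)$ and $\tau_{n+1}=\frac1{n!}\int_0^1(-\ln v)^n\,dv/D$.
For $G<1$ one has $\tau_n=\sum_{j\ge0}(-G)^j/(2j+1)^n$.
The identity $2/D^2=1/D+\partial_v(v/D)$ gives
$\int_0^1(-\ln v)^n\,dv/D^2=n!\,(\tau_n+\tau_{n+1})/2$. Expanding the square, we obtain
\begin{equation}
\frac{p_*(0)}{z_*^2}=\frac12\int_0^1\frac{X^2}{D^2}\,dv=T(G,b_*)\equiv
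\frac{\beta^2(\tau_0+\tau_1)}4+\frac{\beta(2\tau_2-1)}8+\frac{\tau_3}8+\frac{5+10G+G^2}{640}.
\label{T}
\end{equation}
We write $\sigma=M^2p_*(0)=4y_*T$.

The two numbers $r_{1*}$ and $\sigma$ enclose $g-2$ tightly. Equations~(\ref{al}) and
(\ref{spec}) give
\begin{equation}
a_\ell^{\rm HLO}=C_\ell\sum_n r_n\frac{M^2}{M_n^2}\hat K(M_n),\qquad
C_\ell=\frac{\alpha^2{\cal N}N_cm_\ell^2}{9\pi^2M^2},\qquad
\hat K(M_n)=\int_0^1\frac{3x^2(1-x)\,dx}{1-x+x^2m_\ell^2/M_n^2}.
\end{equation}
The kernel $\hat K$ increases with $M_n$ and is smaller than $1$.
By the max--min principle, $M_{2*}^2$ is at least the minimum of the Rayleigh quotient
under the extra condition $f(z_*)=0$. For such $f$ and $\chi=Df$,
\begin{equation}
\int\omega f'^2dz=\int\frac{dz}{z}\left(\chi'^2+\frac{8cz^2}{D}\chi^2\right)
\ge\frac{j_{1,1}^2}{z_*^2}\int\omega f^2dz .
\end{equation}
Thus $M_{2*}\ge j_{1,1}/z_*$. Since $\sum_nr_{n*}M^2/M_{n*}^2=\sigma$, we conclude that
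\begin{equation}
\hat K(M)\,r_{1*}+\hat K\!\left(\frac{j_{1,1}}{z_*}\right)(\sigma-r_{1*})
\ \le\ \frac{a_{\ell*}^{\rm HLO}}{C_\ell}\ \le\ \hat K(M)\,r_{1*}+(\sigma-r_{1*}).
\label{encl}
\end{equation}

\section{Maximal gluonic effects in QCD}
\label{sec:QCD}

We take $N_c=3$, ${\cal N}=10/9$ and $M=775.49$~MeV, as in Ref.~\cite{KMY}. Then
$C_\mu=370.96\times10^{-10}$ and $C_e=86.77\times10^{-14}$. With $\eta=m_\ell^2/M_n^2$ the
kernel has the standard expansion
\begin{equation}
\hat K=1+3\eta\left(\tfrac{25}{12}+\ln\eta\right)+3\eta^2\left(\tfrac{97}{10}+6\ln\eta\right)
+3\eta^3\left(\tfrac{208}{5}+28\ln\eta\right)+\cdots .
\end{equation}
For the muon $\hat K(M)\simeq0.8778$, and for the electron $\hat K=1$ to our accuracy.

We choose $g=0.16$. This means
$\langle\frac{\alpha_s}{\pi}G_{\mu\nu}^2\rangle=0.0117~{\rm GeV}^4$, which is the standard
value $0.012~{\rm GeV}^4$~\cite{SVZ} to two digits. Equation~(\ref{rec}) gives
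\begin{eqnarray}
\varphi&=&1-y+0.25\,y^2-0.098889\,y^3+0.026181\,y^4-0.004546\,y^5\nonumber\\
&&+\,0.000566\,y^6-0.000023\,y^7-0.000005\,y^8+\cdots .
\label{phi}
\end{eqnarray}
Its first zero is $y_c=1.2493$. This corresponds to $z_c^{-1}=347$~MeV and $G=0.250$, the
parameters of KMY. Table~\ref{tab} follows from Eqs.~(\ref{br}), (\ref{T}), (\ref{encl}) and
(\ref{phi}) by hand arithmetic. The integral in Eq.~(\ref{br}) is done term by term, except
at $y_c$, where we use the four-point Gauss rule. For $g=0$ one has $\varphi=J_0(2\sqrt y)$.
The first two rows agree with the numerical results of Ref.~\cite{KMY}, which are $476$ and
$505$ for the muon and $125$ and $133$ for the electron.

\begin{table}[h]
\begin{tabular}{|c|c|c||c|c|c||c|c|c|}
\hline
$g$&$y_*$&$z_*^{-1}$ [MeV]&$b_*$&$r_{1*}$&$\sigma$&$F_{\rho*}^{1/2}$ [MeV]&
$a_{\mu*}^{\rm HLO}\times10^{10}$&$a_{e*}^{\rm HLO}\times10^{14}$\\
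\hline\hline
0&1.4458&322&0&1.2832&1.4458&329.3&474.2 -- 478.2&125.4\\
\hline
0.16&1.2493&347&0&1.3877&1.5354&335.8&503.4 -- 506.7&133.2\\
0.16&0.80&434&0.3252&1.4338&1.5730&338.5&516.3 -- 518.6&136.5\\
0.16&0.56&518&0.6222&1.5978&1.7156&347.8&562.5 -- 564.1&148.9\\
0.16&0.55&523&0.6393&1.6098&1.7263&348.5&566.0 -- 567.5&149.8\\
0.16&0.40&613&0.9913&1.8897&1.9835&362.7&649.2 -- 650.2&172.1\\
\hline
\end{tabular}
\caption{Extremal backgrounds for $N_f=2$. The last three columns are the largest values
attainable when $w/\omega$ is non-increasing for $z<z_*$. The intervals are those of
Eq.~(\ref{encl}). For three degenerate flavors the last two columns are multiplied by $6/5$.}
\label{tab}
\end{table}

We first consider the sign of the gluonic effect. Let $c_0<c$, and take for $w$ the KMY model
with condensate parameter $c_0$ and the same $M$. Then $k'>0$, and Eq.~(\ref{deficit}) with
$z_*=z_c$ is strictly positive. Hence {\it in the KMY model at fixed $M_\rho$, the function
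$\Pi^R_{\rm em}(Q^2)$ at every $Q^2>0$ and the $g-2$ of every lepton increase strictly with
the gluon condensate}. This proves, for all condensates, the trend seen numerically for
$G\le0.4$ in Ref.~\cite{KMY}.

Next we consider other infrared completions, with $b=0$. If $zw$ is non-increasing, the
bound with $c=0$ shows that the plain hard wall is optimal:
\begin{equation}
a_\mu^{\rm HLO}|_{N_f=2}<479\times10^{-10},\qquad F_\rho^{1/2}<330~{\rm MeV}.
\label{HWbound}
\end{equation}
This covers every non-decreasing dilaton in AdS, such as the original soft wall~\cite{KKSS}
and the models SW2 and SW3 of Ref.~\cite{Shen}. It also covers a minimally coupled gauge
field in any asymptotically AdS metric $w^2(dx^2-dz^2)$ that obeys the null energy
condition. That condition is $(1/w)''\ge0$, and a convex function $1/w$ that vanishes at
the origin has $1/(zw)$ non-decreasing.

With the standard gluon condensate, and $w=e^{-\Phi}\omega$ for any non-decreasing $\Phi$, the
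KMY model is optimal:
\begin{equation}
a_\mu^{\rm HLO}|_{N_f=2}<507\times10^{-10},\qquad F_\rho^{1/2}<336~{\rm MeV}.
\label{KMYbound}
\end{equation}
Both are below the phenomenological values.

A much larger condensate does not change this conclusion. For $b=0$ the trial function
$f=v-\frac34v^2+\frac16v^3$ in Eq.~(\ref{var}) gives
\begin{equation}
M^2z_c^2\le\frac{\frac{31}{60}+\frac{8}{105}G+\frac{23}{2520}G^2}
{\frac{1543}{17280}+\frac{169}{2520}G+\frac{529}{26880}G^2}.
\end{equation}
At $G=1/2$ the right side is $4.3606$, and $T=0.37864$. So $\sigma\le1.6511$, while the
condensate exceeds $0.030~{\rm GeV}^4$. Also $r_{1*}\ge1.387$, by Eq.~(\ref{main2}) applied to
the second row of Table~\ref{tab}. Equation~(\ref{encl}) then yields
$a_\mu^{\rm HLO}|_{N_f=2}<550\times10^{-10}$ for every non-decreasing $\Phi$ and every
condensate up to $2.5$ times the standard one.

To exceed Eq.~(\ref{KMYbound}), the ratio $w/\omega$ must rise somewhere, and
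Table~\ref{tab} shows how early. A value above $519\times10^{-10}$ requires a rise before
$z=(433~{\rm MeV})^{-1}$, whatever happens deeper in the bulk. This explains why the fitted
kinetic function of Ref.~\cite{Chen} has a peak. The same applies to the model SW1 of
Ref.~\cite{Shen}, whose dilaton is $\Phi=Y-\lambda_g^4Y^2/(1+Y)^3$ with $Y\propto z^2$. It has
$d\Phi/dY=1-0.179\,\lambda_g^4<0$ at $Y=1/4$ for both values used there, $\lambda_g=1.7$ and $1.8$.

Finally we use the extremal background as a model. By Eq.~(\ref{br}), $r_{1*}$ grows
monotonically and without limit as $z_*$ decreases. So $M_\rho$ and the entire OPE do not by
themselves bound $a_\mu^{\rm HLO}$, and any $F_\rho$ above the KMY value determines $z_*$
uniquely. For the measured value $F_\rho^{1/2}=348\pm1$~MeV used in Refs.~\cite{LRS,Shen},
linear interpolation between the rows $y_*=0.56$ and $0.55$ gives
\begin{equation}
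z_*^{-1}\simeq519~{\rm MeV},\qquad b_*\simeq0.63,\qquad
a_\mu^{\rm HLO}|_{N_f=2}=(564\pm6)\times10^{-10}.
\label{result}
\end{equation}
The error is the sum of $5.3$ from $F_\rho$ and $0.7$ from Eq.~(\ref{encl}). The same
parameters give $a_e^{\rm HLO}|_{N_f=2}\simeq149\times10^{-14}$.
Equation~(\ref{result}) is 1--2\% above the benchmarks $(558\pm4)\times10^{-10}$ and
$(555\pm3)\times10^{-10}$, whereas the KMY value is 9\% below them. By the second remark of
Section~\ref{sec:model}, this improvement changes no term of the OPE.

\section{Maximal gluonic effects in walking technicolor}
\label{sec:WTC}

The anomalous dimension $\gamma_m$ does not enter the vector equation, so
Section~\ref{sec:model} applies to WTC with $N_c=N_{\rm TC}$ and with $M$ the techni-$\rho$ mass.
We take $z_*=z_c$ and $b_*=0$. Since $m_\ell\ll M$, we have $\hat K=1$ up to terms of order
$(m_\ell^2/M^2)\ln(M^2/m_\ell^2)$. To this accuracy
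\begin{equation}
a_{\ell*}^{\rm techni\mbox{-}HLO}=C_\ell\,\sigma
=\frac{\alpha^2{\cal N}N_{\rm TC}}{9\pi^2}\,m_\ell^2z_c^2\,T(G,0).
\label{TC}
\end{equation}
The right side is an upper bound for every background with $w/\omega$ non-increasing on $(0,z_c)$.

A 125~GeV technidilaton requires $G\simeq10$ for $N_{\rm TC}=3$~\cite{MY,KMY}.
There $\tau_1=0.39988$, $\tau_2=0.67081$ and $\tau_3=0.84238$, so that $T(10,0)=40.39$. Since
$T(0,0)=1/4$, the gluonic enhancement at fixed wall position is a factor of $162$.
For the one-family model (${\cal N}=16/3$) with $z_c^{-1}=5.3$~TeV, Eq.~(\ref{TC}) gives
$1.54\times10^{-13}$ for the muon. The numerical result of Ref.~\cite{KMY} is $1.53\times10^{-13}$.

To express the result through $M$ we need $\sigma=M^2z_c^2T$. Set $z_c=1$, take $G\ge1$, and
write $\|f\|^2=\int\omega f'^2dz$. The Cauchy--Schwarz inequality gives
$f(z)^2\le\|f\|^2\int_0^zdz'/\omega$, and hence
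\begin{equation}
\frac1{M^2}\le\int_0^1\frac{X}{\omega}\,dz\le\left(T\int_0^1\frac{dz}\omega\right)^{1/2},
\qquad \int_0^1\frac{dz}{\omega}=\frac{\tau_0+\tau_1}4 .
\end{equation}
In the other direction, Eq.~(\ref{var}) implies $\sqrt T=\sup_f\int\omega f\,dz/\|f\|$.
Split this integral at $z_0=G^{-1/4}$. The part $z<z_0$ is at most $z_0\sqrt{T(1,0)}\,\|f\|$,
by the same formula for a wall at $z_0$. The part $z>z_0$ is at most
$\sqrt{X(z_0)}\,\|f\|/M$. Combining the two estimates,
\begin{equation}
2\sqrt{\frac{T(G,0)}{\tau_0+\tau_1}}\ \le\ \sigma\ \le\
\frac{\frac18(G^2-1)+\frac12(G-1)+\frac14\ln G}
{\left[1-G^{-1/4}\sqrt{T(1,0)/T(G,0)}\right]^2},\qquad T(1,0)=0.57146 .
\label{sigma}
\end{equation}
At $G=10$ this reads $18.1\le\sigma\le20.1$. The whole class of one-family backgrounds thus obeys
\begin{equation}
a_\mu^{\rm techni\mbox{-}HLO}<2.2\times10^{-12}\left(\frac{1~{\rm TeV}}{M}\right)^2 .
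\end{equation}

As $G\to\infty$, both sides of Eq.~(\ref{sigma}) behave as $G^2/8$. The technidilaton mass
formula of Ref.~\cite{MY} is $N_{\rm TC}(1+G)^2\simeq36\pi^2F_\pi^2/M_\phi^2$. In the limit of a light
technidilaton we therefore find
\begin{equation}
a_{\ell*}^{\rm techni\mbox{-}HLO}\ \simeq\ \frac{\alpha^2{\cal N}}{2}\,
\frac{F_\pi^2}{M_\phi^2}\,\frac{m_\ell^2}{M^2}.
\end{equation}
The number of technicolors drops out. This accounts for the weak dependence on $N_{\rm TC}$
in the numerical tables of Ref.~\cite{KMY}.

\section{Discussion and Conclusions}
\label{sec:concl}

We have found the largest vacuum polarization that the action (\ref{action}) can produce,
given $M_\rho$, the gluon condensate, and the depth $z_*$ down to which $w/\omega$ does not rise.
The bound (\ref{main}) is sharp and holds at each momentum separately. It therefore applies to
all three leptons, and also to the hadronic running of $\alpha$ at space-like momenta.
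Steps 1--3 do not use the form of $\omega$, so the gluonic profile may be replaced by one that
includes a running coupling or further condensates. A constant rescaling of $g_5^{-2}$ rescales
the bounds on $a_\ell^{\rm HLO}$ and $F_\rho^2$ by the same factor.

For QCD, the gluonic enhancement found by KMY is a general property of their model, but it
cannot close the gap to the dispersive benchmark, with or without a monotonic dilaton. One
brane term fixed by $F_\rho$ closes that gap within errors and leaves the OPE intact.

The inequalities are exact for the action (\ref{action}), whereas Eq.~(\ref{result}) is a model
estimate with three limitations.
First, its error contains no estimate of $1/N_c$ corrections, and about 92\% of its value is
the $\rho$--$\omega$ pole, which the inputs fix.
Second, only the vector channel has been treated. The first excited state lies near or above
2~GeV, higher than the $\rho(1450)$, and the axial and scalar sectors would have to be refitted.
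Third, the benchmark contains only the low-lying channels. The recent lattice result
$a_\mu^{\rm HLO}(I=1)=(593.4\pm6.8)\times10^{-10}$~\cite{ETMC} corresponds to
$(659\pm8)\times10^{-10}$ in our normalization, and Eq.~(\ref{result}) is 14\% below it.

By the last row of Table~\ref{tab}, a background with $M_1=M_\rho$ can reach the lattice central
value only if $w/\omega$ rises already at $z<0.33$~fm. A more plausible source of the difference
is the two-pion continuum, which is absent at large $N_c$ and contributes about 12\% in the
$\rho$--$\pi$ model of Ref.~\cite{HPQCD}. We have not computed this effect. The bounds
obtained here show how much such corrections must supply for a given $z_*$.

\end{document}
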